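# A short proof of the difference characterization of weighted Besov and Triebel–Lizorkin spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Lee, Seo and Woo characterized Besov and Triebel–Lizorkin spaces with a Muckenhoupt weight and generalized smoothness by differences. We give one short proof for both scales. One inequality follows from the Riemann–Lebesgue lemma, and the other from Young's convolution inequality. The only theorem on weights that we use is the scalar maximal theorem of Muckenhoupt. For Triebel–Lizorkin spaces the proof gives a wider range of smoothness than the original statement.

## 1. The theorem

### Notation

Let $1<p<\infty$ and $w\in A_p(\mathbb R^d)$, and write $\|\cdot\|$ for the norm of $L_p(w)$. For $p=\infty$, put $L_p(w)=L_\infty$. The symbol $L^v$ always denotes an unweighted space.

For $1\le s<\infty$, the condition $w\in RH_s$ means that $\|w\|_{L^s(Q)}\le C|Q|^{1/s-1}w(Q)$ for all cubes $Q$. Set
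$$R_w=\inf\{\tau>1:w\in A_\tau\},\qquad \Gamma_w=\sup\{s\ge1:w\in RH_s\}.$$

For measurable $\phi:(0,\infty)\to(0,\infty)$, let $s_\phi(\lambda)=\sup_{t>0}\phi(\lambda t)/\phi(t)$. We write $\phi\in\mathcal I_o(a,b)$ if $s_\phi(\lambda)=o(\lambda^a)$ as $\lambda\to0$ and $s_\phi(\lambda)=o(\lambda^b)$ as $\lambda\to\infty$. Put $\alpha_k=\phi(2^k)$.

For the kernels $\Phi,\Psi,\Theta,\Xi,K,P$ below, a subscript denotes dilation, as in $K_j(x)=2^{jd}K(2^jx)$. Fix the usual Littlewood–Paley function $\Phi\in\mathcal S$, with $\widehat\Phi=1$ for $|\xi|\le1$ and $\widehat\Phi=0$ for $|\xi|\ge2$. Let $\Psi=\Phi-\Phi_{-1}$. For $f\in\mathcal S'$, put
$$f_0=\Phi*f,\qquad f_j=\Psi_j*f\quad(j\ge1),\qquad f_j=0\quad(j<0).$$
The norms of $B^\phi_{p,q}(w)$ and $F^\phi_{p,q}(w)$ are
$$\|f\|_B=\|f_0\|+\Big(\sum_{j\ge1}\alpha_j^q\|f_j\|^q\Big)^{1/q},\qquad
\|f\|_F=\|f_0\|+\Big\|\Big(\sum_{j\ge1}\alpha_j^q|f_j|^q\Big)^{1/q}\Big\|.$$

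Let $D_h^Lf(x)=\sum_{l=0}^L(-1)^{L-l}\binom Ll f(x+lh)$. For $\rho\in\{1,\infty\}$, define
$$|f|_{B,\rho}=\Big(\int_{|h|\le\rho}\phi(|h|^{-1})^q\,\|D_h^Lf\|^q\frac{dh}{|h|^d}\Big)^{1/q},$$
$$|f|_{F,\rho}=\Big\|\Big(\int_{|h|\le\rho}\phi(|h|^{-1})^q\,|D_h^Lf|^q\frac{dh}{|h|^d}\Big)^{1/q}\Big\|.$$
When $q=\infty$, sums and integrals of $q$-th powers are replaced by suprema.

**Theorem.** *Let $L\ge1$ be an integer, and consider either of the following cases.*

* *$X=B$, $\ 1<p\le\infty$, $\ 1\le q\le\infty$, and $a=\frac dp\big(R_w+\frac1{\Gamma_w}-1\big)$, with $a=0$ if $p=\infty$.*
* *$X=F$, $\ 1<p<\infty$, $\ 1\le q<\infty$, and $a=d\big(\frac{R_w}p-\frac1q\big)_+$.*

*If $\phi\in\mathcal I_o(a,L)$, then for all $f\in\mathcal S'$,*
$$\|f\|_X\ \lesssim\ \|f\|+|f|_{X,1}\ \le\ \|f\|+|f|_{X,\infty}\ \lesssim\ \|f\|_X. \tag{1}$$
*The two middle expressions are understood to be infinite if $f\notin L_p(w)$.*

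The middle expressions are the norms of the spaces called $\mathcal B,\mathscr B$ and $\mathcal F,\mathscr F$ in [1]. The main theorem of that paper, Theorem 1.5, takes $L=\lceil M\rceil$. It assumes $\phi\in\mathcal I_o(a,M)$ in case $B$, and $\phi\in\mathcal I_o(dR_w/p,M)$ with $q>1$ in case $F$. Both classes are contained in $\mathcal I_o(a,L)$, so (1) contains that theorem in full.

### Previous results

For $w=1$ and $\phi(t)=t^s$, the characterization is classical [9, §2.5]. The unweighted threshold $d(1/p-1/q)_+$ goes back to Stein [7] for $q=2$; see also [10, §3.5]. Kalyabin and Lizorkin [4] treated generalized smoothness without weights. Hedberg and Netrusov [3] developed an axiomatic theory, based on vector-valued maximal inequalities, that includes characterizations by local means of differences.

The weighted theorem is due to Choi, Lee, Seo and Woo [1]. Theirs is the only proof of the full statement that I know, although I could not search the recent literature. It uses:

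* a weighted bound for shifted maximal operators, proved by a covering argument;
* Peetre's maximal functions;
* Rubio de Francia's vector-valued theorem;
* a list of six auxiliary equivalent norms for each scale.

Its Peetre estimate also needs a maximal inequality in $\ell_{q/r}$ with $r$ close to $p/R_w$. As I read it, that step requires a supplement when $q<p/R_w$. The proof below covers this case as well.

### What is new

The contribution is the proof, which uses none of the four tools above. It also avoids the Fefferman–Stein inequality, on which the standard treatments [3, 9] rest. There are two main simplifications.

1. **One annulus of differences recovers one Littlewood–Paley piece.** This gives the first inequality in (1) directly, with no tail estimates, continuous norms or approximation spaces.
2. **One unweighted inequality gives both thresholds.** Both are limits of the exponent $d(1/r-1/v)$ in Young's inequality, with $v=ps'$ in case $B$ (where $w\in RH_s$) and $v=q$ in case $F$.

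The wider range in case $F$ is a by-product. I claim no priority for it, since it may also follow from [3]. The individual devices are classical and are credited where they appear.

## 2. Setup

### The maximal theorem

Let $\mathcal M$ be the centered Hardy–Littlewood maximal operator over balls. It is trivially bounded on $L_\infty$. We use the following result.

**Muckenhoupt's theorem [5].** *If $1<t<\infty$ and $W\in A_t$, then $\mathcal M$ is bounded on $L_t(W)$.*

Let $P(y)=c_d(1+|y|)^{-d-1}$, with $\int P=1$. Since $P$ is radial and decreasing, it is an average of normalized indicator functions of centered balls. Hence
$$P_k*|g|\le\mathcal Mg .$$
In particular, $\int|g|P\lesssim\inf_{|x|\le1}\mathcal Mg(x)\lesssim\|g\|$. Thus $L_p(w)$ embeds continuously in $\mathcal S'$.

### The function $\phi$

There is $\varepsilon>0$ such that
$$s_\phi(\lambda)\lesssim\lambda^{a+\varepsilon}\quad(\lambda\le1),\qquad s_\phi(\lambda)\lesssim\lambda^{L-\varepsilon}\quad(\lambda\ge1). \tag{2}$$
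Indeed, choose $\Lambda>1$ so that $s_\phi(\lambda)\le\lambda^a/2$ for $\lambda\le\Lambda^{-1}$ and $s_\phi(\lambda)\le\lambda^L/2$ for $\lambda\ge\Lambda$. The function $s_\phi$ is submultiplicative, so $s_\phi(\lambda)\le s_\phi(\Lambda^{-2})s_\phi(\Lambda^2\lambda)$ is bounded on $[\Lambda^{-1},\Lambda]$. Write a general $\lambda$ as $\Lambda^{\pm N}\lambda_0$ with $\lambda_0$ in this interval. Submultiplicativity then gives (2), with $\Lambda^\varepsilon=2$.

### Exponents

If $p<\infty$, choose $\tau\in(1,p]$ and $s\ge1$ with $w\in A_\tau\cap RH_s$. Define $r$, $v$ and $\sigma=d(1/r-1/v)$ by the following table, where $1/s+1/s'=1$.

| Case | $r$ | $v$ | $\sigma$ |
|---|---|---|---|
| $B$, $p<\infty$ | $p/\tau$ | $ps'$ | $\frac dp(\tau+\frac1s-1)$ |
| $B$, $p=\infty$ | $1$ | $1$ | $0$ |
| $F$ | $\min(p/\tau,q)$ | $q$ | $d(\frac\tau p-\frac1q)_+$ |

Take $\tau$ close enough to $R_w$, and $s$ close enough to $\Gamma_w$, that
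$$\sigma<a+\varepsilon. \tag{3}$$
In every case $1\le r\le v\le\infty$. If $p<\infty$, then $p/r\ge\tau>1$, so $w\in A_{p/r}$.

### One notation for both scales

Let $\mu$ be normalized Lebesgue measure on the annulus $\Omega=\{1/2<|u|\le1\}$. For a family of functions $G_k(x,u)$, where $k\in\mathbb Z$, $x\in\mathbb R^d$ and $u\in\Omega$, put
$$[G_k]=\begin{cases}\Big(\sum_k\int_\Omega\|G_k(\cdot,u)\|^q\,d\mu(u)\Big)^{1/q}&\text{in case }B,\\[2mm]
\Big\|\Big(\sum_k\int_\Omega|G_k(\cdot,u)|^q\,d\mu(u)\Big)^{1/q}\Big\|&\text{in case }F.\end{cases}$$
This is a monotone norm of the whole family, and it is invariant under shifts of $k$. We also apply it to families that do not depend on $u$.

Write $\delta_kf(x,u)=D^L_{2^{-k}u}f(x)$. The annuli $2^{-k}\Omega$ partition $\mathbb R^d\setminus\{0\}$. For $h=2^{-k}u$ we have $dh/|h|^d\simeq d\mu(u)$, and (2) gives $\phi(|h|^{-1})\simeq\alpha_k$. Therefore
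$$\|f\|_X\simeq[\alpha_kf_k],\qquad |f|_{X,1}\simeq[\mathbf 1_{k\ge0}\,\alpha_k\delta_kf],\qquad |f|_{X,\infty}\simeq[\alpha_k\delta_kf]. \tag{4}$$

## 3. Two lemmas on averages

Define
$$T_kg=(P_k*|g|^r)^{1/r}.$$
By Jensen's inequality, every $K\in\mathcal S$ satisfies
$$|K_k*g|\lesssim P_k*|g|\le T_kg. \tag{5}$$

**Lemma 1.** *For measurable functions $g_k=g_k(x)$, we have $[T_kg_k]\lesssim[g_k]$.*

This follows from the weighted Fefferman–Stein inequality [2], but it is more elementary. We adapt Stein's duality argument for conditional expectations [8].

*Proof.* In case $B$, apply the boundedness of $\mathcal M$ on $L_{p/r}(w)$ to each $|g_k|^r$.

In case $F$, replace $(g_k,p,q)$ by $(|g_k|^r,p/r,q/r)$. We may thus assume that $r=1$ and $g_k\ge0$, and we still have $p>1$, $q\ge1$ and $w\in A_p$.

Suppose that $G=(\sum_kg_k^q)^{1/q}\in L_p(w)$. Put $b_k=g_k^qG^{1-q}$, with $b_k=0$ where $G=0$. Then $\sum_kb_k=G$ and $g_k=b_k^{1/q}G^{1-1/q}$. Hölder's inequality gives
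$$(P_k*g_k)^q\le(P_k*b_k)(P_k*G)^{q-1}\le (P_k*b_k)(\mathcal MG)^{q-1}.$$
With $H=\sum_kP_k*b_k$, it follows that
$$\Big(\sum_k(P_k*g_k)^q\Big)^{1/q}\le H^{1/q}(\mathcal MG)^{1-1/q}\le H+\mathcal MG .$$
We know that $\|\mathcal MG\|\lesssim\|G\|$. Also $w^{1-p'}\in A_{p'}$, by the definition of $A_p$. So for every $\eta\ge0$,
$$\int H\eta=\sum_k\int b_k\,(P_k*\eta)\le\int G\,\mathcal M\eta\lesssim\|G\|\,\|\eta\|_{L_{p'}(w^{1-p'})}.$$
By duality, $\|H\|\lesssim\|G\|$. ∎

The second lemma is a local form of the Bernstein–Nikol'skii inequalities and does not involve $w$. Let
$$U_k(x)=\{y:|y-x|\le(L+\sqrt d)2^{-k}\}.$$

**Lemma 2.** *Let $j,k\in\mathbb Z$ and $x\in\mathbb R^d$. Let $g\in\mathcal S'$ have Fourier support in $\{|\xi|\le2^{j+1}\}$.*

*(a) If $j\le k$ and $|h|\le2^{-k}$, then $|D_h^Lg(x)|\lesssim2^{(j-k)L}\,T_jg(x)$.*

*(b) If $j>k$, then $2^{kd/v}\|g\|_{L^v(U_k(x))}\lesssim2^{(j-k)\sigma}\,T_kg(x)$.*

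*Proof.* Fix $\Theta\in\mathcal S$ with $\widehat\Theta=1$ near $\{|\xi|\le2\}$. Then $g=\Theta_j*g$, and $g$ is a smooth function of polynomial growth.

(a) For $|z|\le1$, applying the fundamental theorem of calculus $L$ times gives
$$|D_z^L\Theta(y)|\lesssim|z|^L\sup_{|y'-y|\le L}|\nabla^L\Theta(y')|\lesssim|z|^LP(y).$$
By scaling, $|D_h^L\Theta_j|\lesssim(2^j|h|)^LP_j$. Now use $D_h^Lg=(D_h^L\Theta_j)*g$ and (5).

(b) Replacing $g$ by $g(x+2^{-k}\,\cdot)$, we may assume that $x=0$, $k=0$ and $j>0$. Since $1+|y|\le(1+|z|)(1+2^j|z-y|)$, we have
$$P(z)^{1/r}\le(1+2^j|z-y|)^{d+1}P(y)^{1/r}.$$
Put $V=P^{1/r}|g|$ and $\Xi(y)=(1+|y|)^{d+1}|\Theta(y)|$. The identity $g=\Theta_j*g$ then gives $V\le\Xi_j*V$. By Young's inequality with $1-1/t=1/r-1/v$,
$$\|g\|_{L^v(U_0(0))}\lesssim\|V\|_{L^v}\le\|\Xi_j\|_{L^t}\|V\|_{L^r}=2^{j\sigma}\|\Xi\|_{L^t}\,T_0g(0).\qquad∎$$

## 4. Differences control the Littlewood–Paley norm

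We divide by a nonvanishing symbol. This is Wiener's device, which Shapiro [6] used to compare moduli of smoothness.

Let $f\in L_p(w)$, and put
$$E_kf=\int_\Omega\delta_kf(\cdot,u)\,d\mu(u).$$
The operator $E_k$ is convolution with a finite, compactly supported measure. Its symbol is $\beta(2^{-k}\xi)$, where
$$\beta(\xi)=\int_\Omega(e^{iu\cdot\xi}-1)^L\,d\mu(u).$$
The function $\beta$ is smooth. Expanding the power and applying the Riemann–Lebesgue lemma shows that $\beta(\xi)\to(-1)^L$ as $|\xi|\to\infty$.

Fix $n\ge1$ such that $\beta(\xi)\ne0$ for $|\xi|\ge2^{n-1}$. This region contains the support of $\widehat{\Psi_n}$, so $\widehat K=\widehat{\Psi_n}/\beta$ defines a Schwartz function $K$. Comparing symbols gives
$$\Psi_{k+n}*f=K_k*E_kf\qquad(k\in\mathbb Z). \tag{6}$$

Since $\alpha_{k+n}\lesssim\alpha_k$, it follows from (6), (5) and Lemma 1 that
$$[\mathbf 1_{k\ge0}\,\alpha_{k+n}\Psi_{k+n}*f]\lesssim[\mathbf 1_{k\ge0}\,\alpha_kE_kf]\le[\mathbf 1_{k\ge0}\,\alpha_k\delta_kf]. \tag{7}$$
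The last step is Jensen's inequality for $\mu$, preceded in case $B$ by Minkowski's inequality.

This controls the pieces $f_j$ with $j\ge n$. Each of $f_0,\dots,f_{n-1}$ satisfies $\|f_j\|\lesssim\|\mathcal Mf\|\lesssim\|f\|$. By (4),
$$\|f\|_X\lesssim\|f\|+|f|_{X,1}.$$

## 5. The Littlewood–Paley norm controls differences

Let $\|f\|_X<\infty$.

**Step 1: convergence.** Since $a\ge0$, (2) gives $\alpha_j\gtrsim2^{j\varepsilon}$ for $j\ge0$. Hence $\|f_j\|\lesssim2^{-j\varepsilon}\|f\|_X$. The series $\sum_jf_j$ therefore converges in $L_p(w)$ and absolutely almost everywhere. Its sum is $f$, because it converges to $f$ in $\mathcal S'$. Thus $\|f\|\lesssim\|f\|_X$, and
$$|\delta_kf|\le\sum_{m\in\mathbb Z}|\delta_kf_{k+m}|. \tag{8}$$
For every $k$ and $u$, this holds for almost every $x$. Hence it also holds for almost every $(x,u)$.

**Step 2: a single value of $m$.** Fix $m\in\mathbb Z$ and put $g_k=\alpha_{k+m}f_{k+m}$, so that $[g_k]=[\alpha_kf_k]$. We claim that, with constants independent of $m$,
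$$[\delta_kg_k]\lesssim\begin{cases}2^{mL}\,[g_k],&m\le0,\\ 2^{m\sigma}\,[g_k],&m>0.\end{cases} \tag{9}$$
Note that Lemma 2 applies to $g_k$ with $j=k+m$.

If $m\le0$, Lemma 2(a) gives $|\delta_kg_k|\lesssim2^{mL}T_{k+m}g_k$. Shifting the index and applying Lemma 1 proves (9).

If $m>0$, expand the difference. It suffices to prove
$$[g_k(x+l2^{-k}u)]\lesssim2^{m\sigma}[g_k]\qquad(l=0,\dots,L).$$
This is trivial if $l=0$ or $p=\infty$. In the remaining cases we bound the left side by a constant times $2^{m\sigma}[T_kg_k]$, which is enough by Lemma 1.

*Case $F$.* Here $v=q$. A change of variables and Lemma 2(b) give
$$\Big(\int_\Omega|g_k(x+l2^{-k}u)|^q\,d\mu(u)\Big)^{1/q}\lesssim2^{kd/q}\|g_k\|_{L^q(U_k(x))}\lesssim2^{m\sigma}T_kg_k(x).$$
Take the $\ell_q$ norm in $k$ and then the $L_p(w)$ norm in $x$.

*Case $B$.* Here $v=ps'$. Put $z=l2^{-k}u$, and let $Q$ be a dyadic cube of side $2^{-k}$. Hölder's inequality and the condition $RH_s$ give
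$$\int_Q|g_k(y+z)|^pw(y)\,dy\le\|w\|_{L^s(Q)}\|g_k\|_{L^v(Q+z)}^p\lesssim w(Q)\Big(2^{kd/v}\|g_k\|_{L^v(Q+z)}\Big)^p.$$
We have $Q+z\subset U_k(x)$ for every $x\in Q$. By Lemma 2(b), the right side is therefore at most a constant times
$$2^{m\sigma p}\,w(Q)\inf_Q(T_kg_k)^p\le2^{m\sigma p}\int_Q(T_kg_k)^p\,w .$$
Summing over $Q$ gives $\|g_k(\cdot+l2^{-k}u)\|\lesssim2^{m\sigma}\|T_kg_k\|$ for every $k$ and $u$. Take the $q$-norm in $(k,u)$. This proves (9).

**Step 3: summation.** We have $\alpha_k\le s_\phi(2^{-m})\alpha_{k+m}$. Hence (8), (9) and (2) give
$$\begin{aligned}
[\alpha_k\delta_kf]&\le\sum_{m\in\mathbb Z}s_\phi(2^{-m})\,[\delta_k(\alpha_{k+m}f_{k+m})]\\
&\lesssim\Big(\sum_{m\le0}2^{m\varepsilon}+\sum_{m>0}2^{-m(a+\varepsilon-\sigma)}\Big)[\alpha_kf_k].
\end{aligned}$$
Both series converge, the second by (3). By (4), $|f|_{X,\infty}\lesssim\|f\|_X$. Together with Step 1 and Section 4, this proves the Theorem. ∎

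## 6. The homogeneous estimate

The same proof gives the companion result [1, Theorem 1.6]. The homogeneous Littlewood–Paley norm of $f$ is $[\alpha_k\Psi_k*f]$, with $k$ ranging over all of $\mathbb Z$.

**Corollary.** *Under the hypotheses of the Theorem, if $\|f\|_X<\infty$, then $[\alpha_k\Psi_k*f]\simeq|f|_{X,\infty}$.*

*Proof.* Identity (6) holds for all $k\in\mathbb Z$, so (7) holds without the factor $\mathbf 1_{k\ge0}$. This gives $[\alpha_k\Psi_k*f]\lesssim|f|_{X,\infty}$.

Conversely, Step 1 gives $f=\Phi_{-N}*f+\sum_{j>-N}\Psi_j*f$ almost everywhere, for each $N\ge0$. For $2^N\ge|h|$, the kernel bound in the proof of Lemma 2(a), with $\Phi$ in place of $\Theta$, gives
$$|D_h^L(\Phi_{-N}*f)|\lesssim(2^{-N}|h|)^L\mathcal Mf .$$
The right side tends to zero almost everywhere as $N\to\infty$. Thus (8) holds with $f_j$ replaced by $\Psi_j*f$ for all $j\in\mathbb Z$. Steps 2 and 3 now apply without change. ∎

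## References

Apart from textbook real and Fourier analysis, only [5] is used in the proofs. The other references are for attribution and are cited from memory.

1. J.-H. Choi, J. B. Lee, J. Seo, K. Woo, *Characterizations of weighted Besov and Triebel–Lizorkin spaces with variable smoothness*, arXiv, September 2023.
2. K. F. Andersen, R. T. John, *Weighted inequalities for vector-valued maximal functions and singular integrals*, Studia Math. 69 (1980).
3. L. I. Hedberg, Yu. Netrusov, *An axiomatic approach to function spaces, spectral synthesis, and Luzin approximation*, Mem. Amer. Math. Soc. 188 (2007).
4. G. A. Kalyabin, P. I. Lizorkin, *Spaces of functions of generalized smoothness*, Math. Nachr. 133 (1987).
5. B. Muckenhoupt, *Weighted norm inequalities for the Hardy maximal function*, Trans. Amer. Math. Soc. 165 (1972), 207–226.
6. H. S. Shapiro, *A Tauberian theorem related to approximation theory*, Acta Math. 120 (1968).
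7. E. M. Stein, *The characterization of functions arising as potentials*, Bull. Amer. Math. Soc. 67 (1961).
8. E. M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory*, Princeton University Press, 1970.
9. H. Triebel, *Theory of Function Spaces*, Birkhäuser, 1983.
10. H. Triebel, *Theory of Function Spaces II*, Birkhäuser, 1992.
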